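# Lattice random walks in a Gaussian random potential: self-averaging thresholds in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalaj, Marinari, Oshanin and Peliti determined which transport properties of a one-dimensional random walk in a Gaussian potential are self-averaging when the chain grows at fixed temperature. We treat their three models in every dimension $d\ge2$, where closed formulas are not available, and let the disorder strength $s=\beta\sigma$ grow with the side $L$ of the sample. The current between reservoirs, the resistance and the splitting probability have relative variances at most $Cs^3\ln\ln L/\ln^2L$, whenever this bound is small. The diffusion coefficient becomes self-averaging only at the much larger volume $\exp[(\frac12+o(1))s_*^2]$, where $s_*=s$ or $s/\sqrt2$ depending on the model. When $\ln L$ is a smaller fixed multiple of $s^2$, it follows an inverse stable law, and we find the asymptotics of all its positive moments. The relative variance of the mean first-passage time vanishes only beyond the volume $e^{s_*^2}$.

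**Keywords:** random walks in disordered media, Gaussian random potential, self-averaging, random energy model, sharp thresholds

## 1. Introduction

Motion through a medium with frozen disorder is sensitive to rare wells and barriers, so two samples of one material can behave very differently. The Gaussian random potential is the standard model for this effect [1–4].

Kalaj et al. [5] recently studied a chain of $N$ sites with independent Gaussian potentials of variance $\sigma^2$, for three choices of the transition rates. They took $N\to\infty$ at fixed $s=\beta\sigma$. In this limit the splitting probability, the mean first-passage time and the diffusion coefficient are self-averaging. The current and the resistance are not, because of one or two boundary sites. Their analysis does not say how large a sample must be at a given temperature, and it rests on formulas specific to one dimension.

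In one dimension, Goychuk and Kharchenko [6] estimated the required length from the variance of the Boltzmann weights, and Wilkinson et al. [7] examined the role of extreme wells and barriers. Akimoto, Barkai and Saito [8] found an inverse stable law for the diffusion coefficient of the trap model with exponential depths, in any dimension. That model has no barriers, so its diffusion coefficient is the reciprocal of a single sum.

With barriers and $d\ge2$, one must also control a strongly disordered resistor network. Effective-medium [9] and percolation [10,11] arguments describe it heuristically. The rigorous estimates of [12,13] concern a fixed law of the disorder. For continuum equations, [14] bounds the homogenization length by $\exp(C\ln^2\Theta)$, where $\Theta$ is the contrast. Since $\ln\Theta\propto s$, that bound is of the same order as the threshold we wish to locate.

Here we consider a sample of $N=L^d$ sites and the $d$-dimensional versions of the five variables of [5]:

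a) the steady current $j$ between a reservoir and a sink;

b) the resistance $\tau$;

c) the splitting probability $E_-$;

d) the mean first-passage time $T_L$;

e) the diffusion coefficient $D_L$ of the periodic medium.

As in [5], a variable $\zeta$ is called self-averaging if

$$R_\zeta=\langle\zeta^2\rangle/\langle\zeta\rangle^2-1\to0,\tag{1}$$

where the brackets denote the disorder average. Let $s_*=s$ for Models I and III, and $s_*=s/\sqrt2$ for Model II. For $d\ge2$ we prove the following, assuming $s^2=O(\ln L)$ in the last two rows.

| Variable | Condition for $R_\zeta\to0$ |
|---|---|
| $j,\ \tau,\ E_-$ | it suffices that $s^3\ln\ln L/\ln^2L\to0$ |
| $D_L$ | if and only if $\liminf\,(\ln N)/s_*^2\ge1/2$ |
| $T_L$ | if and only if $Ne^{-s_*^2}\to\infty$ |

The main step is the first row. It shows that the network stops fluctuating long before the Boltzmann weights do, even for $d=2$.

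Section 2 defines the models. Section 3 treats currents and resistances, Section 4 the splitting probability, Section 5 the first-passage time and Section 6 the diffusion coefficient. We conclude in Section 7. Two auxiliary results are derived in the Appendices.

## 2. Model and dynamical scenarios

Let $X_x$ be independent standard Gaussian variables on a cube of side $L$, extended periodically to $\mathbb Z^d$. Their distribution function is $\Phi$. We take $s\ge1$ to shorten the formulas; for smaller $s$, the upper bounds below hold with $s$ replaced by 1.

In each scenario the nearest-neighbor rates have the form $W_{xy}=c_{xy}/m_x$, with symmetric conductances $c_{xy}$ and equilibrium weights $m_x$. The unit of time is chosen so that $W_{xy}=1$ without disorder. We write $M=\sum_xm_x$ for the weight of one period cell.

### 2.1. Scenario I: Random force-like model

Here $U_x=\sigma X_x$ and $W_{xy}=e^{\beta(U_x-U_y)/2}$, so that

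$$m_x=e^{-sX_x},\qquad c_{xy}=e^{-s(X_x+X_y)/2}.\tag{2}$$

### 2.2. Scenario II: Randomized stepping times

The particle jumps at constant total rate $2d$ and picks its target with probability proportional to the rate of Model I. The conductances are those of (2), and

$$m_x=\frac1{2d}\sum_{y\sim x}c_{xy},\qquad M=\frac1d\sum_ec_e,\tag{3}$$

where $e$ runs over the edges of a cell.

### 2.3. Scenario III: Gaussian trap model

Here $U_x=-\sigma|X_x|$ and $W_{xy}=e^{\beta U_x}$, so that

$$m_x=e^{s|X_x|},\qquad c_{xy}=1.\tag{4}$$

### 2.4. Effective conductances

Consider functions $V$ that are $L$-periodic in the directions $2,\dots,d$ and satisfy $V(x+L\mathbf e_1)=V(x)+1$. Their energy per cell is

$$\mathcal E(V)=\sum_ec_e(\nabla_eV)^2.\tag{5}$$

We write $\mathcal E(V,V')$ for the associated bilinear form and $\mathcal E_A$ for the sum restricted to a set $A$ of edges.

Let $G_{\rm per}$ be the minimum of (5). For $n\le L$, let $G_n$ be the minimum under the additional constraint $V=0$ on the band $n-L\le x_1\le0$. This is the conductance between the planes $x_1=0$ and $x_1=n$, and $G_n\ge G_{\rm per}$. A function obeying the relevant constraints is called admissible. In Model III none of these conductances is random.

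## 3. The realization-dependent currents and resistances

Put a reservoir on the plane $x_1=0$, holding the occupations at their equilibrium values $P_x=\rho_0m_x$, and a sink on $x_1=L$. In the steady state $P_x/m_x$ is harmonic, so $j=\rho_0G_L$ and $\tau=1/G_L$. Reference [5] prescribes $P_0$ itself, which for $d=1$ multiplies the current by the boundary factor $1/m_0$.

### 3.1. The moments of the conductance

Let $d\ge2$ and $L\ge16$, and set

$$\ell=\ln L,\qquad\delta=s^{3/2}(\ln\ell)^{1/2}/\ell .$$

Fix $\kappa\in(0,1]$ and $q\ge1$. Let $G$ be either $G_{\rm per}$ or $G_n$ with $\kappa L\le n\le L$. We prove that there are constants $C$ and $\delta_0>0$, depending only on $d,\kappa,q$, such that

$$\big\|(G/\langle G\rangle)^{\pm1}-1\big\|_q\le C\delta\qquad\text{whenever }\delta\le\delta_0,\tag{6}$$

where $\|\zeta\|_q=\langle|\zeta|^q\rangle^{1/q}$. In particular,

$$R_j,\ R_\tau\le C\,\frac{s^3\ln\ln L}{\ln^2L}.\tag{7}$$

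Only Models I and II need a proof. The condition $\delta\le\delta_0$ ensures that $L$ is large and $s\le\ell^{2/3}$. Below, $\Lambda$ stands for $\ell^{Cs}$, and the constants $C,c>0$ may change from line to line.

### 3.2. The effect of a local change of the potential

Let $B_r(x)$ be the cube $|y-x|_\infty\le r$ and $S_r(x)$ its surface. Put

$$r_L=\lceil\ell^2\rceil,\qquad K_0^2=2\ln[2(2r_L+1)^d].$$

Call a site *good* if $|X_x|\le K_0$. A *shell* around $x$ is a set $S_r(x)\cup S_{r+1}(x)$, with $2\le r<r_L$, all of whose sites are good.

Since $\mathbb P(|X_x|>k)\le e^{-k^2/2}$, each candidate is a shell with probability at least $1/2$. The candidates with even $r$ are disjoint. Hence the event $\mathcal S$ that every site has a shell satisfies

$$\mathbb P(\mathcal S^c)\le e^{-c\ell^2}.\tag{8}$$

Assume $\mathcal S$, and let $A_x$ be the set of edges with both ends in the smallest shell around $x$. This graph is connected because $d\ge2$. It has at most $Cr_L^d$ edges, whose conductances lie between $e^{-sK_0}$ and $e^{sK_0}$. Since $K_0^2=O(\ln\ell)$, the Cauchy–Schwarz inequality along a path gives, for any $V$,

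$$\Big(\max_{\rm shell}V-\min_{\rm shell}V\Big)^2\le\Lambda\,\mathcal E_{A_x}(V).\tag{9}$$

For an admissible $V$, define $\tilde V$ by replacing $V$ on $B_r(x)$ with its value at one site of $S_r(x)$, and likewise on the periodic images of the cube. If the cube meets a constrained band, choose that site in the band. Then $\tilde V$ is admissible and its gradient vanishes inside the cube. By (9), $\mathcal E_{A_x}(\tilde V)\le\Lambda\mathcal E_{A_x}(V)$. The gradient is unchanged on the set $O$ of edges lying neither inside the cube nor in $A_x$.

Now change the conductances of the edges touching $B_1(x)$ to arbitrary nonnegative values. These edges lie inside $B_r(x)$ and outside $A_x$. Let $V,V'$ be minimizers before and after the change, with energies $G,G'$. Write $\theta(A)=\mathcal E_A(V)/G$ for the share of the energy carried by $A$.

Using $\tilde V$ as a trial function gives $G'\le G[1+\Lambda\theta(A_x)]$. For the converse, minimality of $V$ gives $G=\mathcal E(V,\tilde V')$. Two applications of Cauchy–Schwarz then yield

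$$G\le\sqrt{\mathcal E_O(V)\mathcal E_O(V')}+\sqrt{\Lambda\mathcal E_{A_x}(V)\mathcal E_{A_x}(V')}\le\sqrt{G[1+\Lambda\theta(A_x)]}\,\sqrt{G'} .$$

Therefore

$$|\ln(G'/G)|\le\Lambda\,\theta(A_x).\tag{10}$$

Let $\Omega_x$ be the difference between the supremum and the infimum of $\ln G'$ over all such changes. It is defined for every configuration and does not depend on $X_x$. An edge belongs to $A_x$ for at most $(2r_L+1)^d$ sites $x$, and the shares of all edges sum to one. Thus

$$\sum_x\Omega_x\le\Lambda\qquad\text{on }\mathcal S.\tag{11}$$

### 3.3. Rough bounds

We next show that

$$\Lambda^{-1}\le G/L^{d-2}\le\Lambda\qquad\text{on }\mathcal S.\tag{12}$$

For the lower bound, take the minimizer $V$ for $G_{\rm per}$. It is harmonic everywhere, so the maximum principle and (9) give

$$[V(x+\mathbf e_1)-V(x)]^2\le\Lambda\,\mathcal E_{A_x}(V).$$

Sum over a cell. The left side is at least $L^{d-2}$, because the $L$ increments along each of the $L^{d-1}$ lines add up to one. The right side is at most $\Lambda G_{\rm per}$.

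For the upper bound, give length 1 to edges with two good ends and length 0 to all others. A path that moves a distance $r_L$ from a site crosses its shell. Every path between the planes $x_1=0$ and $x_1=n$ therefore has length at least $n'=\lfloor n/r_L\rfloor$. Between the planes, take $V=\min(1,\mathrm{dist}/n')$, where the distance is measured from $x_1=0$. Its energy is at most $dL^de^{sK_0}/n'^2\le\Lambda L^{d-2}$.

Outside $\mathcal S$, the conductance is still within a factor $e^{s\max|X_x|}$ of its value without disorder. Moreover,

$$\langle e^{2qs\max|X_x|}\rangle\le2Ne^{2q^2s^2}=e^{o(\ell^2)}.$$

Together with (8) and Cauchy–Schwarz, this gives, for each fixed $q$,

$$\big\|(G/L^{d-2})^{\pm1}\big\|_q\le\Lambda.\tag{13}$$

### 3.4. Sample-to-sample fluctuations

For $k>K_0$, let $X^{(k)}$ be the field with each value clipped to $[-k,k]$, and let $G^{(k)}$ be the corresponding conductance. Clipping does not alter the good sites. Hence (11)–(13) hold for $X^{(k)}$, with constants independent of $k$.

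Fix $K>K_0$. The function $\ln G^{(K)}$ is non-increasing in each $X_x$. It changes by at most $s|h|$ when all the $X_x$ are shifted by $h$, and it is invariant under translations in the directions $2,\dots,d$. Let $\ln G_*$ be a median of it. Appendix A shows that these properties imply

$$\mathbb P\big(|\ln(G^{(K)}/G_*)|>t\big)\le2\exp\!\Big(-\frac{c\,t\,\ell}{sK}\Big).\tag{14}$$

It remains to remove the clipping. Let $\theta_x$ be the energy share of the edges at $x$. Deleting these edges multiplies $G$ by at most $1-\theta_x$, so $\theta_x\le\min(1,\Omega_x)$. Since $\partial\ln G/\partial\ln c_e=\theta(\{e\})$, for almost every $k$ we have

$$\Big|\frac{d}{dk}\ln G^{(k)}\Big|\le s\sum_x\mathbf 1_{\{|X_x|>k\}}\min\big(1,\Omega_x(X^{(k)})\big).$$

The two factors in each term are independent. Averaging with (8) and (11), and integrating over $k>K$, we obtain

$$\big\langle|\ln(G/G^{(K)})|\big\rangle\le\Lambda e^{-K^2/2}.\tag{15}$$

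By (12), $G_*$ is within a factor $\Lambda$ of $L^{d-2}$. We use the elementary inequality

$$|a-b|\le\max(a,b)\min(1,|\ln(a/b)|).$$

With Hölder's inequality, (13) and (15), it gives

$$\big\|(G/G_*)^{\pm1}-(G^{(K)}/G_*)^{\pm1}\big\|_q\le\Lambda\,(\Lambda e^{-K^2/2})^{1/(2q)}.$$

Choose $K=C\sqrt{s\ln\ell}$, with $C$ so large that $K>K_0$ and the right side is below $1/\ell\le\delta$. The scale $sK/\ell$ in (14) is then a constant times $\delta$. For small $\delta_0$, integrating (14) gives $\|(G^{(K)}/G_*)^{\pm1}-1\|_q\le C\delta$.

The same bound therefore holds for $G/G_*$. In particular $\langle G\rangle/G_*=1+O(\delta)$, and (6) follows.

We close this section with two remarks.

– Benjamini and Rossignol [15] applied Talagrand-type variance inequalities to electrical networks. Used directly here, such an inequality bounds the variance of $\ln G$ by $Cs^2/\ln L$, which is not small when $\ln L\propto s^2$. The gain in (6) comes from (11), which lets us discard the extreme values of the potential.

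– We do not expect the exponent $3/2$ in $\delta$ to be optimal, since percolation arguments suggest a length that is a power of $s$ [11]. What matters below is that $3/2<2$.

## 4. The realization-dependent splitting probability

Identify sites that differ by a transverse period. Consider a starting plane between two absorbing planes, and let $G_-$ and $G_+$ be its conductances to the left and right ones. Let $h(x)$ be the probability of reaching the starting plane from $x$ before absorption, and let $\mathcal L$ be the generator of the walk.

We choose the starting site with probability

$$\nu(x)=-\frac{m_x\,\mathcal Lh(x)}{G_-+G_+}.$$

This is the fraction of the steady current that enters at $x$ when the starting plane is a reservoir. It is the usual choice in potential theory [16], and for $d=1$ it is a single site. Reversibility gives, for every function $f$,

$$\sum_xm_x\,h\,\mathcal Lf=\sum_xm_x\,f\,\mathcal Lh.\tag{16}$$

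Place the planes at $x_1=0$, $x_0$ and $L$, and let $f$ be the probability of absorption on the left. The left side of (16) vanishes, and the right side is $G_--(G_-+G_+)E_-$. Hence

$$E_-=\frac{G_-}{G_-+G_+},\tag{17}$$

which for $d=1$ is the formula of [5].

Let $d\ge2$ and $\kappa\le x_0/L\le1-\kappa$, so that (6) applies to both conductances. Put $a_\pm=G_\pm/\langle G_\pm\rangle$ and $E_*=\langle G_-\rangle/(\langle G_-\rangle+\langle G_+\rangle)$. The ratio $E_-/E_*$ lies between 1 and $a_-/a_+$, and $\|a_-/a_+-1\|_2\le C\delta$ by (6) with $q=4$. Therefore, for $\delta\le\delta_0$,

$$R_E\le C\,\frac{s^3\ln\ln L}{\ln^2L}.\tag{18}$$

## 5. The realization-dependent mean first-passage times

Let $T_L$ be the mean time to reach the planes $x_1=\pm L$ from the plane $x_1=0$, starting from $\nu$. This two-sided geometry replaces the reflecting wall of [5].

Take $f$ in (16) to be the mean exit time, so that $\mathcal Lf=-1$ between the planes. Periodicity gives $G_\pm=G_L$ and $h(x)+h(x-L\mathbf e_1)=1$ for $0\le x_1<L$. Hence

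$$T_L=\frac{M}{2G_L}.\tag{19}$$

From now on $L\to\infty$ and $s^2=O(\ln L)$, which includes fixed $s$. Then $\delta\to0$ and $\Lambda=N^{o(1)}$. We show that for $d\ge2$

$$1+R_T=(1+o(1))(1+R_M).\tag{20}$$

Direct Gaussian integration gives

$$NR_M=\begin{cases}e^{s^2}-1&\text{(Model I)},\\ \big[e^{s^2/2}-1+(4d-2)(e^{s^2/4}-1)\big]/d&\text{(Model II)},\\ e^{s^2}\,\Phi(2s)/[2\Phi(s)^2]-1&\text{(Model III)}.\end{cases}$$

Each expression is of order $e^{s_*^2}$. Thus (20) implies

$$R_T\to0\quad\Longleftrightarrow\quad Ne^{-s_*^2}\to\infty .\tag{21}$$

For Model III, (20) is immediate. For the other two it does not follow from (6) alone, because rare samples can dominate $\langle M^2\rangle$.

Put $Q=\langle G_L\rangle/G_L$. Up to a constant factor, $M=\sum_ie^{a_i\cdot X}$, where each vector $a_i$ is supported on one site or on the two ends of one edge. Shifting the Gaussian variables gives

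$$\frac{\langle MQ\rangle}{\langle M\rangle}=\overline{\langle Q(X+a_i)\rangle},\qquad\frac{\langle M^2Q^2\rangle}{\langle M^2\rangle}=\overline{\langle Q^2(X+a_i+a_j)\rangle}.$$

The first bar is a uniform average over $i$. The second is an average over pairs with weight $e^{a_i\cdot a_j}=1+(e^{a_i\cdot a_j}-1)$. It is therefore a mixture of two cases: $i$ and $j$ are independent and uniform, or they overlap at a uniformly distributed site.

In every case the field is altered in at most two steps. Each step takes place inside $B_1(x)$, for a uniform site $x$ independent of the field before that step.

The shifts affect at most four sites, by at most $2s$ each. They spoil at most four of the disjoint candidate shells around any site, and they multiply $e^{s\max|X_x|}$ by at most $e^{2s^2}$. So (8) and (13) remain valid for the shifted fields.

By (11), the total change $\Delta$ of $\ln Q$ satisfies $\overline{\langle\min(1,|\Delta|)\rangle}\le\Lambda/N$. The Hölder argument of Section 3.4 then bounds the change of $Q$, in root mean square, by $\Lambda(\Lambda/N)^{1/4}\to0$. Since $\|Q-1\|_2\to0$ by (6), both ratios above tend to one. This proves (20).

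## 6. The realization-dependent diffusion coefficient

Let $V$ be the minimizer for $G_{\rm per}$. Along the walk, $LV$ is a martingale that differs from the coordinate $x_1$ by a bounded amount. In equilibrium its variance grows at rate $2L^2G_{\rm per}/M$. The diffusion coefficient along the first axis is therefore

$$D_L=\frac{L^2G_{\rm per}}{M}.\tag{22}$$

For $d=1$ this is Derrida's formula [2] in the form used in [5].

### 6.1. The limit law and the moments

The weight $M$ is a partition function of the type found in the random energy model [17]. Let $\mathcal N=N$, $dN$ and $2N$ for Models I, II and III. Define $u$ by $\mathcal N\Phi(-u)=1$, so that $u\sim\sqrt{2\ln N}$. Passing to a subsequence, assume that

$$\alpha=\lim\,\min\Big(1,\frac{\sqrt{2d\ln L}}{s_*}\Big)\in(0,1]$$

exists. Set

$$B=\begin{cases}\langle M\rangle\,\Phi(u-s_*),&\alpha=1,\\ \Gamma(1-\alpha)^{1/\alpha}e^{s_*u},&\alpha<1,\end{cases}$$

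with the second line divided by $d$ in Model II.

Let $Z_\alpha$ be the positive stable variable with $\langle e^{-\lambda Z_\alpha}\rangle=e^{-\lambda^\alpha}$, so that $Z_1=1$. Appendix B shows that $M/B\to Z_\alpha$ in distribution and that every moment of $B/M$ stays bounded.

For $d\ge2$, (6) shows that $G_{\rm per}/\langle G_{\rm per}\rangle\to1$ with all moments. Hence

$$\frac{B\,D_L}{L^2\langle G_{\rm per}\rangle}\to\frac1{Z_\alpha}\tag{23}$$

in distribution, and by Hölder's inequality all positive moments converge. Since

$$\langle Z_\alpha^{-q}\rangle=\frac1{\Gamma(q)}\int_0^\infty\lambda^{q-1}e^{-\lambda^\alpha}d\lambda,$$

we find for every $q>0$

$$\langle D_L^q\rangle\sim\Big(\frac{L^2\langle G_{\rm per}\rangle}{B}\Big)^q\,\frac{\Gamma(1+q/\alpha)}{\Gamma(1+q)}.\tag{24}$$

Taking $q=1,2$ gives

$$R_D\to g(\alpha)-1,\qquad g(\alpha)=\frac{\alpha\,\Gamma(2/\alpha)}{\Gamma(1/\alpha)^2}.\tag{25}$$

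The function $g$ is the one obtained in [8] for exponential traps. It equals one exactly when $Z_\alpha$ is constant, that is, when $\alpha=1$. Every sequence has a subsequence along which $\alpha$ exists, so

$$R_D\to0\quad\Longleftrightarrow\quad\liminf\frac{d\ln L}{s_*^2}\ge\frac12 .\tag{26}$$

The self-averaging length is thus $\exp[(1+o(1))s^2/(2d)]$ in Models I and III, and $\exp[(1+o(1))s^2/(4d)]$ in Model II.

### 6.2. Comparison with one dimension

For $d=1$, in Models I and II, $1/G_{\rm per}=1/G_L=\sum_xe^{s(X_x+X_{x+1})/2}$ is itself a random energy sum. Its index is $\alpha'=\lim\min(1,2\sqrt{\ln N}/s)\ge\alpha$. By Appendix B it is asymptotically independent of $M$. With the reservoir of Section 3, this gives

$$R_j\to g(\alpha')-1,\qquad R_D\to g(\alpha)g(\alpha')-1.\tag{27}$$

Criterion (26) therefore holds for $d=1$ as well, and fixed $s$ recovers the self-averaging of $D_N$ found in [5]. The current behaves differently. On a chain it needs $\ln L\ge(\frac14+o(1))s^2$, whereas for $d\ge2$ it needs only $\ln L\ge s^{3/2+\varepsilon}$, for any fixed $\varepsilon>0$ and $s\to\infty$.

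We close this section with two remarks.

– Between the thresholds (26) and (21), $T_L$ concentrates in probability although its relative variance does not vanish. A criterion based on the variance of the Boltzmann weights, as in [6], gives on the exponential scale the square of the length that $D_L$ requires.

– Section 3 uses only three properties of $-s^{-1}\ln c_{xy}$: it is non-decreasing in $X_x$ and $X_y$, it lies between them, and it is 1-Lipschitz in the maximum norm. For $d\ge2$, all results for Model I thus hold for the Metropolis rates and for the Glauber rates $W_{xy}=2/[1+e^{\beta(U_y-U_x)}]$. On a chain, the latter give $D_N=N^2/(\sum_xe^{-\beta U_x}\sum_xe^{\beta U_x})$. This is the discrete Lifson–Jackson formula for which no rates were found in [5].

## 7. Conclusions

We have extended the self-averaging analysis of [5] from chains at fixed temperature to all dimensions, with a disorder strength that may grow with the sample. For $d\ge2$ three scales appear. The current, the resistance and the splitting probability self-average once $\ln L$ exceeds $s^{3/2}$ by a logarithmic factor. The diffusion coefficient does so at the volume $e^{s_*^2/2}$, and the mean first-passage time at the volume $e^{s_*^2}$. The last two thresholds are sharp.

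Several questions are not settled here. We have not computed $\langle G\rangle$ or $\langle E_-\rangle$, or found the optimal length for the current. We have also not treated reservoirs with a prescribed uniform occupation for $d\ge2$, or the behavior of $D_L$ and $T_L$ when $s^2\gg\ln L$.

## Appendix A. A sharp threshold for the clipped potential

We derive (14) for $F=\ln G^{(K)}$. The method is that of Kahn, Kalai and Linial [18] and of Friedgut and Kalai [19]. The entropy bound on influences is an idea found in [20].

We use Talagrand's inequality [21]. Let an event of probability $p$ depend on independent fair bits, and let $I_i$ be the probability that flipping bit $i$ changes the outcome. Then

$$p(1-p)\le C\sum_i\frac{I_i}{\ln(e/I_i)},\tag{A.1}$$

with a universal constant. Its proof by hypercontractivity applies equally to countably many bits.

Let $\mathcal A=\{F\le a\}$ and $p(a)=\mathbb P(\mathcal A)$. Take as bits the binary digits of the uniform variables $\Phi(X_x)$, and put $I=\sum_iI_i$.

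If all $I_i\le L^{-1/2}$, then (A.1) gives $I\ge c\,p(1-p)\ell$. Otherwise, by transverse translation invariance, at least $L$ bits have influence above $L^{-1/2}$, so $I\ge L^{1/2}$. In either case

$$I\ge c\,p(1-p)\,\ell.\tag{A.2}$$

Given all variables except $X_x$, the event $\mathcal A$ reads $X_x\ge y_x$. Because of the clipping, either $|y_x|\le K$ or $y_x=\pm\infty$. Put $\pi_x=\Phi(-|y_x|)$.

Flipping the $k$-th digit moves $\Phi(X_x)$ by $2^{-k}$. It changes the outcome with conditional probability at most $2\min(2^{-k},\pi_x)$. The sum over $k$ is at most

$$C\pi_x\ln(e/\pi_x)\le CK\,\Phi'(y_x).$$

Thus

$$I\le CK\sum_x\langle\Phi'(y_x)\rangle .\tag{A.3}$$

Now shift all the variables by $h>0$. Differentiating the Gaussian density gives

$$\frac{d}{dh}\mathbb P(X+h\in\mathcal A)\Big|_{h=0}=\sum_x\langle X_x\mathbf 1_{\mathcal A}\rangle=\sum_x\langle\Phi'(y_x)\rangle .$$

Also, $X+h\in\mathcal A$ implies $F(X)\le a+sh$. Combining this with (A.2) and (A.3), we obtain

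$$p'(a)\ge\frac{c\,\ell}{sK}\,p(a)[1-p(a)]$$

wherever the derivative exists.

The function $\ln[p/(1-p)]$ is non-decreasing, so its increments are at least the integrals of its derivative. Integrating from the median in both directions gives (14).

## Appendix B. Sums of Gaussian exponentials

For independent terms, the limit laws below are due to Bovier, Kurkova and Löwe [22] and to Ben Arous, Bogachev and Molchanov [23]. We give a derivation because we need dependent terms and negative moments.

If $s$ stays bounded, the sums in question have relative variance $O(1/N)$, and their convergence is immediate. For the convergence we may therefore assume $s\to\infty$.

Consider $\Sigma=\sum_{i=1}^{\mathcal N}e^{v\xi_i}$, where $\mathcal N$ is proportional to $N$, $v\to\infty$ and $v^2=O(\ln N)$. The $\xi_i$ are jointly Gaussian and standard. Each is correlated with boundedly many others, with coefficients in $[-1,1/2]$.

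Define $u$ by $\mathcal N\Phi(-u)=1$, and let $\alpha=\lim\min(1,u/v)$. Put

$$b=\mathcal Ne^{v^2/2}\Phi(u-v)\quad(\alpha=1),\qquad b=\Gamma(1-\alpha)^{1/\alpha}e^{vu}\quad(\alpha<1).$$

In Model I, $M$ is such a sum, and in Model II so is $dM$. In Model III, $M$ differs from $\sum_x(e^{sX_x}+e^{-sX_x})$ by at most $N$. This is negligible because $b/N\to\infty$.

**One term.** We claim that

$$J=\mathcal N\big\langle1-\exp(-\lambda e^{v\xi}/b)\big\rangle\to\lambda^\alpha.\tag{B.1}$$

Let $\eta=\Phi'(u)/\Phi(-u)\sim u$. For $\alpha<1$, write

$$J=\int_0^\infty e^{-z}\,\frac{\Phi(-u-t_z)}{\Phi(-u)}\,dz,\qquad t_z=\frac1v\ln\frac{z\,\Gamma(1-\alpha)^{1/\alpha}}{\lambda}.$$

The ratio tends to $(\lambda/z)^\alpha/\Gamma(1-\alpha)$. By log-concavity of $\Phi$ it is at most $e^{-\eta t_z}$, and $\eta/v\to\alpha<1$. Dominated convergence gives (B.1).

For $\alpha=1$ we have $b=\mathcal N\langle e^{v\xi}\mathbf 1_{\xi\le u}\rangle$, and by Fatou's lemma

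$$b\,e^{-vu}=\frac\eta u\int_0^\infty e^{(1-v/u)z-z^2/(2u^2)}dz\to\infty .$$

So $e^{v\xi}/b$ is uniformly small for $\xi\le u$, and this range contributes $\lambda+o(1)$ to $J$. For any $A>0$, the remaining range contributes at most

$$\frac{\lambda e^{vu+vA/u}}{b}+\frac{\Phi(-u-A/u)}{\Phi(-u)}\to e^{-A}.$$

Letting $A\to\infty$ proves (B.1).

**Decoupling.** Put $f_i=\exp(-\lambda e^{v\xi_i}/b)$. As in the normal comparison lemma [24], multiply all off-diagonal correlations $\rho_{ij}$ by $t\in[0,1]$. Gaussian integration by parts gives

$$\frac d{dt}\Big\langle\prod_if_i\Big\rangle_t=\sum_{i<j}\rho_{ij}\Big\langle f_i'f_j'\prod_{k\ne i,j}f_k\Big\rangle_t .$$

Here $f_i'f_j'\ge0$ and $0\le f_k\le1$. The same identity for two variables gives $\int_0^1\rho_{ij}\langle f_i'f_j'\rangle_t\,dt=\mathrm{Cov}(f_i,f_j)$. Hence

$$\Big|\Big\langle\prod_if_i\Big\rangle-\prod_i\langle f_i\rangle\Big|\le\sum_{i<j}|\mathrm{Cov}(f_i,f_j)|.\tag{B.2}$$

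By (B.1), $h_i=1-f_i\in[0,1]$ has mean $O(1/N)$. If $\rho_{ij}\le0$, the covariance lies between $-\langle h_i\rangle\langle h_j\rangle$ and 0. If $0<\rho_{ij}\le1/2$, it is nonnegative, and Nelson's hypercontractive inequality [25] bounds it by

$$\langle h_ih_j\rangle\le\|h_i\|_{3/2}\|h_j\|_{3/2}=O(N^{-4/3}).$$

Only $O(N)$ pairs are correlated, so the right side of (B.2) tends to zero. Thus $\langle e^{-\lambda\Sigma/b}\rangle\to e^{-\lambda^\alpha}$.

The argument allows $\lambda$, $v$ and $b$ to differ between two groups of terms. For $d=1$, the correlations between the exponents in $M$ and those in $1/G_{\rm per}$ are all nonpositive. This proves the asymptotic independence used in (27).

**Negative moments.** We follow an idea of Paouris and Valettas [26]. The function $F=\ln(M/B)$ is convex in $X$ in all three models. Ehrhard's inequality [27] implies that, for a convex function of Gaussian variables, $t\mapsto\Phi^{-1}(\mathbb P(F\le t))$ is concave.

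Since $F$ converges in distribution, there is a constant $A$ such that, for large $L$,

$$\mathbb P(F\le-A)\le\Phi(-1),\qquad\mathbb P(F\le A)\ge\Phi(1).$$

Concavity then gives $\mathbb P(F\le-t)\le\Phi(-t/A)$ for all $t\ge A$. Every moment of $B/M=e^{-F}$ is therefore bounded. The same reasoning applies to the sum $1/G_{\rm per}$ when $d=1$.

## References

[1] R. Zwanzig, Proc. Natl. Acad. Sci. USA **85**, 2029 (1988).

[2] B. Derrida, J. Stat. Phys. **31**, 433 (1983).

[3] J.-P. Bouchaud and A. Georges, Phys. Rep. **195**, 127 (1990).

[4] D. S. Dean, I. T. Drummond and R. R. Horgan, J. Stat. Mech. (2007) P07013.

[5] S. Kalaj, E. Marinari, G. Oshanin and L. Peliti, *One-dimensional lattice random walks in a Gaussian random potential*, arXiv:2509.23985.

[6] I. Goychuk and V. O. Kharchenko, Phys. Rev. Lett. **113**, 100601 (2014).

[7] M. Wilkinson, M. Pradas and G. Kling, *Flooding dynamics of diffusive dispersion in a random potential*, arXiv:2008.07854.

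[8] T. Akimoto, E. Barkai and K. Saito, Phys. Rev. Lett. **117**, 180602 (2016).

[9] K. Seki, K. Bagchi and B. Bagchi, *Anomalous dimensionality dependence of diffusion in a rugged energy landscape*, arXiv:1601.01036.

[10] V. Ambegaokar, B. I. Halperin and J. S. Langer, Phys. Rev. B **4**, 2612 (1971).

[11] P. Le Doussal, Phys. Rev. B **39**, 881 (1989).

[12] A. Gloria and F. Otto, Ann. Probab. **39**, 779 (2011).

[13] S. Andres and S. Neukamm, Stoch. Partial Differ. Equ. Anal. Comput. **7**, 240 (2019).

[14] S. Armstrong and T. Kuusi, *Renormalization group and elliptic homogenization in high contrast*, arXiv:2405.10732.

[15] I. Benjamini and R. Rossignol, Commun. Math. Phys. **280**, 445 (2008).

[16] A. Bovier and F. den Hollander, *Metastability: A Potential-Theoretic Approach* (Springer, 2015).

[17] B. Derrida, Phys. Rev. B **24**, 2613 (1981).

[18] J. Kahn, G. Kalai and N. Linial, Proc. 29th IEEE Symp. on Foundations of Computer Science, 68 (1988).

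[19] E. Friedgut and G. Kalai, Proc. Amer. Math. Soc. **124**, 2993 (1996).

[20] N. Keller, Combin. Probab. Comput. **20**, 83 (2011).

[21] M. Talagrand, Ann. Probab. **22**, 1576 (1994).

[22] A. Bovier, I. Kurkova and M. Löwe, Ann. Probab. **30**, 605 (2002).

[23] G. Ben Arous, L. V. Bogachev and S. A. Molchanov, Probab. Theory Relat. Fields **132**, 579 (2005).

[24] M. R. Leadbetter, G. Lindgren and H. Rootzén, *Extremes and Related Properties of Random Sequences and Processes* (Springer, 1983).

[25] E. Nelson, J. Funct. Anal. **12**, 211 (1973).

[26] G. Paouris and P. Valettas, Ann. Probab. **46**, 1441 (2018).

[27] A. Ehrhard, Math. Scand. **53**, 281 (1983).
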